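# On the Complexity of Constructive Connectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of derivability from assumptions is determined for every finite coherent canonical single-conclusion sequent system. The problem is always in P, coNP-complete or PSPACE-complete, and a decidable criterion on the rules tells which case holds. The same trichotomy holds for derivability without assumptions in every canonical extension of primal logic by new connectives. For connectives defined by formulas rather than by rules, the situation is the opposite: every non-trivial problem in PSPACE is polynomially equivalent to validity in some finitely generated fragment of intuitionistic logic.

## 1. Introduction

A constructive connective may be introduced in two ways. A *basic* connective receives its meaning from inference rules, while a *compound* connective abbreviates a formula. Avron and Lahav [1] made the first notion precise: a basic constructive connective is one defined by the rules of a coherent canonical single-conclusion system. They proved that all such systems admit strong cut-elimination, have a non-deterministic Kripke semantics, and are decidable, even in the presence of assumptions. Their decision procedure is an exhaustive search, and it leaves open how hard any given system is.

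In classical logic the corresponding questions have complete answers. By Lewis's theorem [14] and duality, validity is in P or coNP-complete for every finite set of Boolean connectives. Schaefer [18] proved a dichotomy for every finite set of Boolean constraints.

On the constructive side, particular cases are known. Intuitionistic implication is PSPACE-complete [20]. Primal logic, which weakens the right rule for implication, is decidable in linear time [10], and becomes coNP-complete when disjunction is added [4]. Other subsystems and classes of formulas are treated in [13, 15, 16, 19]. Lahav and Zohar [12] give general upper bounds for calculi whose rules place no restriction on contexts. The survey [5] raises the general study of fragments for intuitionistic logic.

Which constructive connectives are hard, and why? We answer this for all basic connectives (Theorem 6.1). The answer involves three normal forms for rules, which we call *disjunctive*, *circular* and *contractual*. Hypothetical premises do not by themselves cause hardness. For example, a connective modelled on the contractual implication of Bartoletti and Zunino [3] has such a premise and is in P. Together with negation it is coNP-complete, and together with disjunction it is PSPACE-complete.

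We then show that Lewis's dichotomy has no intuitionistic counterpart. The validity problems of finite sets of compound connectives realize every non-trivial polynomial degree in PSPACE (Theorem 7.1).

In what follows we first translate canonical rules into intuitionistic formulas, and obtain the three normal forms from closure properties of their models. The normal forms give the algorithms, and failures of the closure properties give the lower bounds. Compound connectives are treated last.

## 2. Preliminaries

A *sequent* has the form $\Gamma\Rightarrow E$, where $\Gamma$ is finite and $E$ has at most one element. It is *negative* if $E=\emptyset$, and *definite* otherwise. A *Horn clause* is a sequent of atoms. All reductions are polynomial-time many-one reductions.

**Definition 2.1** ([1]). Let $\diamond$ be an $n$-ary connective, and let $S,S_1,S_2$ be sets of Horn clauses over $p_1,\dots,p_n$, those in $S_2$ being negative.

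1. A *canonical right rule* has the form $S\,/\Rightarrow\diamond(p_1,\dots,p_n)$.
2. A *canonical left rule* has the form $\langle S_1,S_2\rangle/\diamond(p_1,\dots,p_n)\Rightarrow$. The premises in $S_2$ are called *soft*.
3. A rule is applied by substituting formulas for atoms and adding a common left context. In a left rule, a common succedent may also be added to the soft premises and the conclusion.
4. A *canonical system* consists of identity axioms, weakening, cut and canonical rules. It is *coherent* if $S\cup S_1\cup S_2$ is classically unsatisfiable for each right rule and left rule of the same connective.

**Convention.** $\mathbf G$ denotes a coherent canonical system with finitely many connectives. Its *strong derivability problem* asks whether a sequent $s$ is derivable from a finite set $\mathcal S$ of sequents. *Ordinary derivability* is the case $\mathcal S=\emptyset$.

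**Notation.** The symbols $\vdash,\top,\bot,\wedge,\vee,\to,\neg$ refer to intuitionistic logic, and so does "equivalent" when said of formulas. Inside a formula, a set of atoms stands for its conjunction. A Horn clause $\Pi\Rightarrow E$ is identified with $\Pi\to\bigvee E$.

**Definition 2.2.** The *rule formula* $\alpha_\diamond(p_0,p_1,\dots,p_n)$ is the conjunction of the formulas
$$\bigwedge S\to p_0\qquad\text{and}\qquad p_0\wedge\bigwedge S_1\to\bigvee_{(\Sigma\Rightarrow)\in S_2}\Sigma ,$$
taken over the right rules and the left rules of $\diamond$, respectively.

Let $\mathcal U$ be a set of formulas closed under subformulas. A *legal semiframe* is a Kripke model whose atoms are the members of $\mathcal U$, and which satisfies $\alpha_\diamond(\diamond(\bar\psi),\bar\psi)$ for every $\diamond(\bar\psi)\in\mathcal U$. This restates the definition in [1].

**Theorem 2.3** ([1, Theorems 6.5 and 7.1]). *Let $\mathcal U$ be the set of subformulas of $\mathcal S\cup\{s\}$. Then $s$ is derivable from $\mathcal S$ in $\mathbf G$ iff every legal semiframe satisfying $\mathcal S$ satisfies $s$.*

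**Definition 2.4.** A *$\mathbf G$-program* is a finite set of Horn clauses and of formulas $\Gamma\to\alpha_\diamond(q_0,\dots,q_n)$, where $\Gamma$ is a set of atoms and the $q_i$ are atoms.

**Proposition 2.5.** *Strong derivability in $\mathbf G$ is polynomially equivalent to deciding whether $\Delta\vdash r$, for a $\mathbf G$-program $\Delta$ and an atom $r$.*

*Proof.* Given $\mathcal S$ and $\Gamma\Rightarrow E$, regard their subformulas as atoms. Let $\Delta$ consist of $\mathcal S$, $\Gamma$ and the relevant instances of the rule formulas. Let $r$ be the element of $E$, or a fresh atom if $E=\emptyset$. Apply Theorem 2.3, restricting a countermodel to the points above a refuting point.

Conversely, let $\Delta$ be given. The rule formula of a nullary connective is equivalent to $\top$, $p_0$ or $\neg p_0$, so its instances can be replaced by Horn clauses. For every other member $\Gamma\to\alpha_\diamond(\bar q)$, take fresh atoms $q_1',\dots,q_n'$, put $\chi=\diamond(q_1',\dots,q_n')$, and replace the member by the assumptions
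$$q_i\Rightarrow q_i',\qquad q_i'\Rightarrow q_i\quad(1\le i\le n),\qquad \Gamma,\chi\Rightarrow q_0,\qquad\Gamma,q_0\Rightarrow\chi .$$
A legal semiframe satisfying the resulting assumptions satisfies $\Delta$.

In a Kripke model of $\Delta$, interpret $q_i'$ as $q_i$ and $\chi$ as $(\Gamma\wedge q_0)\vee\rho$, where $\rho$ is the disjunction of the formulas $\bigwedge S(q_1,\dots,q_n)$ over the right rules. The assumptions hold, and the right rules are respected. The left rules are respected at points forcing $\Gamma\wedge q_0$ because of $\Delta$, and at points forcing $\rho$ by coherence. Hence $\Delta\vdash r$ iff $\Rightarrow r$ is derivable from the assumptions. ∎

## 3. Models and Normal Forms

**Definition 3.1.** A formula is *flat* if it is a conjunction of formulas $H\to D$, where $H$ is a conjunction of Horn clauses and $D$ is built from atoms by $\top,\bot,\wedge,\vee$.

Rule formulas and programs are flat, up to equivalence. Fix a flat formula $\alpha$. The *type* of a point in a Kripke model is the set of atoms of $\alpha$ that it forces. We also read a type as a classical valuation.

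A family $W$ of types is itself a Kripke model, ordered by inclusion. Call $w\in W$ *supported* if, for every conjunct $H\to D$ of $\alpha$, either $w$ satisfies $D$ or some $u\supseteq w$ in $W$ classically falsifies $H$. Then $W$ satisfies $\alpha$ iff all its members are supported.

**Convention.** "Model", without "Kripke", means such a family. We put $W{\uparrow}x=\{w\in W\mid x\subseteq w\}$. The set of maximal members of $W$ is $\max W$, and its least member, if there is one, is $\min W$. The closure of $W$ under binary intersections is $W^\cap$, and $W$ is *closed* if $W=W^\cap$.

**Lemma 3.2.**

1. *The types occurring in a Kripke model of $\alpha$ form a model.*
2. *Unions of models are models, and so is $W{\uparrow}x$ for a model $W$. Maximal members of a model satisfy $\alpha$ classically. A type that satisfies $\alpha$ classically is supported in every family containing it.*
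3. *A Kripke model satisfies $\alpha$ if the type $w$ of each point $k$ belongs to a model $N$ such that every member of $N{\uparrow}w$ is the type of a point $k'\ge k$.*
4. *A Horn clause true in all members of $W$ is true in all members of $W^\cap$. A closed family $K$ is the set of classical solutions of a conjunction $\mathrm{Horn}(K)$ of Horn clauses.*

*Proof.* A point forces $D$ iff its type satisfies $D$. It forces $H$ iff all types occurring at or above it satisfy $H$. This gives (1)–(3), and (4) is standard. ∎

**Definition 3.3.** A *body* is a formula $\Gamma\wedge\neg\Pi_1\wedge\dots\wedge\neg\Pi_k$, where $\Gamma$ and the $\Pi_i$ are sets of atoms. Let $\beta$ be a body, let $l\ge1$, and let $\Theta$ be a set of atoms. We distinguish three kinds of clauses:
$$\begin{array}{ll}
\textit{disjunctive:}&\beta\to q_1\vee\dots\vee q_l,\\[2pt]
\textit{circular:}&\beta\wedge\bigwedge_{i,j\le l}(q_i\to q_j)\to q_1,\\[2pt]
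\textit{contractual:}&\beta\wedge(q\to\Theta)\to q .
\end{array}$$
A clause $\beta\to\bot$ belongs to all three kinds. A formula is disjunctive (circular, contractual) if it is equivalent to a conjunction of clauses of that kind over its own atoms.

Note that $\beta\to q$ is of all three kinds, and hence so is every Horn clause.

**Definition 3.4.** The flat formula $\alpha$ is:

1. *shallow* if $\{\min W\}\cup\max W$ is a model whenever $W$ is a model with a least member;
2. *convex* if $W^\cap$ is a model whenever $W$ is;
3. *linear* if $\{\min K\}\cup M$ is a model whenever $M\subseteq K$ are nonempty closed models, $\max K\subseteq M$, and $\min M$ covers $\min K$ in $K$;
4. *smooth* if, for every nonempty closed model $M$, the following family is closed:
$$S(M)=\{w\subseteq\min M\mid\{w\}\cup M\text{ is a model}\}.$$

**Theorem 3.5.** *Let $\alpha$ be flat.*

1. *If $\alpha$ is shallow, it is disjunctive.*
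2. *If $\alpha$ is convex and linear, it is circular.*
3. *If $\alpha$ is convex, linear and smooth, it is contractual.*

*Proof.* In each case let $\alpha'$ be the conjunction of the clauses of the required kind that follow from $\alpha$, and suppose that $\alpha'\nvdash\alpha$. Take a Kripke model of $\alpha'$ whose root forces $H$ but not $D$, for some conjunct $H\to D$ of $\alpha$. Its types form a model of $\alpha'$ with a member that is unsupported for $\alpha$. Restrict to the members containing a maximal unsupported member $x$. We obtain a model $U$ of $\alpha'$ in which $x=\min U$ is the only member unsupported for $\alpha$. Put
$$\beta=x\wedge\bigwedge\{\neg\Pi\mid\Pi\text{ is contained in no member of }U\}.$$

Consider a clause of the required kind with body $\beta$, such that in $U$ the member $x$ forces its antecedent but not its consequent. This clause does not follow from $\alpha$. By Lemma 3.2(1), some model $N$ of $\alpha$ has a least member forcing its antecedent but not its consequent. Call $N$ a *counterexample* to the clause. By the choice of $\beta$, we have $x\subseteq\min N$, and every member of $N$ is contained in a member of $U$.

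If $U=\{x\}$, then a counterexample to $\beta\to\bot$ equals $U$, which is impossible. So $U\setminus\{x\}$ is a nonempty model of $\alpha$, and it includes $\max U$.

(1) Let $N$ be a counterexample to $\beta\to\bigvee_{q\notin x}q$. Then $N\cup\max U$ is a model with least member $x$, and its maximal members are those of $U$. By shallowness $\{x\}\cup\max U$ is a model. So $x$ is supported in $U$, a contradiction.

For (2) and (3), put $M=(U\setminus\{x\})^\cap$ and $x'=\min M$. By convexity $M$ is a model. By Lemma 3.2(4), $\{x\}\cup M$ is not a model, and in particular $x\ne x'$. For every counterexample $N$, the family $K=(M\cup N)^\cap$ is a model with $\max K\subseteq M$ and $\min K=x'\cap\min N$.

(2) Write $x'\setminus x=\{q_1,\dots,q_l\}$, and let $N$ be a counterexample to $\beta\wedge\bigwedge_{i,j}(q_i\to q_j)\to q_1$. Every member of $K$ contains all of the $q_i$ or none, and $\min N$ contains none. Thus $\min K=x$, and $x'$ covers $x$ in $K$. By linearity $\{x\}\cup M$ is a model, a contradiction.

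(3) For $q\in x'\setminus x$, let $N$ be a counterexample to $\beta\wedge(q\to x')\to q$. Since $q\notin\min K$, the member $x'$ covers some $w_q\in K$. The formula $q\to x'$ holds throughout $K$, so $q\notin w_q$. Linearity, applied to $M\subseteq K{\uparrow}w_q$, gives $w_q\in S(M)$. The intersection of the sets $w_q$ is $x$. By smoothness $x\in S(M)$, a contradiction. ∎

## 4. Upper Bounds

If all rule formulas of $\mathbf G$ are of one kind, then a $\mathbf G$-program $\Delta$ can be rewritten in polynomial time as a set of clauses of that kind. We assume that this has been done. By Lemma 3.2(1), $\Delta\nvdash r$ iff some model $W$ of $\Delta$ has a member $x$ omitting $r$. To obtain a coNP bound it suffices to find such a model of polynomial size.

**Proposition 4.1.** *For sets of disjunctive clauses, deciding $\Delta\vdash r$ is in* coNP.

*Proof.* For every $\neg\Pi$ that occurs in a body and is not forced at $x$, choose a maximal member of $W{\uparrow}x$ containing $\Pi$. Together with $x$, these members form a family in which every body keeps its value at $x$. By Lemma 3.2(2), this family is a model. ∎

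**Proposition 4.2.** *For sets of circular clauses, deciding $\Delta\vdash r$ is in* coNP.

*Proof.* Every consequent is an atom or $\bot$. If it fails in an intersection, then it fails in one of the intersected members, and the witness supporting that member supports the intersection. So $\Delta$ is convex, and $K=(W{\uparrow}x)^\cap$ is a model.

Put $m=\bigcap\max K$. Choose a nonempty $F\subseteq\max K$ of polynomial size such that:

- $\bigcap F=m$;
- if $\neg\Pi$ occurs in a body and $\Pi$ is contained in a member of $K$, then $\Pi$ is contained in a member of $F$.

Let $C$ be a maximal chain in $K$ from $x$ to $m$. We claim that $C\cup F$ is a model.

At a member of $C$, every body has the same value in $C\cup F$ as in $K$. This settles the clauses $\beta\to\bot$. Suppose that in $C\cup F$ some $w\in C$ forces $\beta\wedge\bigwedge(q_i\to q_j)$ but omits $q_1$. Then $w$ omits all the $q_i$. The members of $F$ satisfy the clause classically, so they contain all the $q_i$, and therefore so does $m$.

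Hence $C$ has consecutive members $v\subsetneq v'$, with $w\subseteq v$, such that $v$ contains none of the $q_i$ and $v'$ contains all of them. Since $v$ forces $\beta$ in $K$, some $u\in K{\uparrow}v$ contains some but not all of the $q_i$. Then $u\cap v'$ lies strictly between $v$ and $v'$, contrary to the maximality of $C$. ∎

The next algorithm uses the idea of assuming an atom on credit, which comes from the study of Horn contracts [2, 3].

**Proposition 4.3.** *Suppose that every rule formula of $\mathbf G$ is contractual, and is classically equivalent to a conjunction of Horn clauses. Then deciding $\Delta\vdash r$ for $\mathbf G$-programs is in* P.

*Proof.* The family $F$ of classical solutions of $\Delta$ is described by Horn clauses computable from $\Delta$. If $F=\emptyset$, then $\Delta$ is inconsistent. Otherwise compute $w_0=\min F$. Call a clause with body $\Gamma\wedge\neg\Pi_1\wedge\dots\wedge\neg\Pi_k$ *active* if no $\Pi_i$ is contained in a member of $F$. This can be decided by Horn satisfiability.

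For a set $w$ of atoms, let $T(w)$ be the least set closed under $\Gamma\to q$ for all active clauses
$$\Gamma\wedge\neg\Pi_1\wedge\dots\wedge\neg\Pi_k\wedge(q\to\Theta)\to q\quad\text{with }\Theta\subseteq w .$$
The operator $T$ is monotone. Since $w_0$ is a classical solution, it satisfies $\Gamma\to q$ for every active clause, so $T(w_0)\subseteq w_0$. Hence the sequence $w_{i+1}=T(w_i)$ decreases to a fixed point $w$, which is computable in polynomial time. We show that $\Delta\vdash r$ iff $r\in w$.

First, $\{w_0,w_1,\dots\}\cup F$ is a model. The body of an inactive clause is forced at no $w_i$. Neither is the body of a clause $\beta\to\bot$, since it would then be true in $w_0$. Consider an active clause with $\Gamma\subseteq w_i$ and $q\notin w_i$. Since $q\in w_0$, there is $j<i$ with $q\in w_j\setminus w_{j+1}$. As $\Gamma\subseteq w_{j+1}$, we must have $\Theta\not\subseteq w_j$. So $w_j$ falsifies $q\to\Theta$, as required.

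Second, suppose that some model has a member not containing $w$, and let $u$ be a maximal such member. The maximal members of the model belong to $F$, so $u$ forces the negations in all active clauses. Consider an active clause with $\Theta\subseteq w$ and $\Gamma\subseteq u$. If $q\notin u$, then every member above $u$ that contains $q$ contains $w$, and hence $\Theta$. So $u$ forces $q\to\Theta$, and therefore $q$. Thus $u$ is closed under the clauses defining $T(w)=w$, and $w\subseteq u$, a contradiction. ∎

## 5. Lower Bounds

We begin with a variant of the usual encoding of quantified Boolean formulas [20, 21]. It will be used again in Section 7.

**Lemma 5.1.** *Let $\mathsf Q_1,\dots,\mathsf Q_n$ be quantifiers, and let $a_i^0,a_i^1$ $(1\le i\le n)$ and $g_0,\dots,g_n$ be distinct atoms. Let $P$ be a finite set of definite Horn clauses in which $g_0,\dots,g_{n-1}$ do not occur and no $a_i^b$ is a succedent. Put $\delta_i^b=a_i^b\vee(a_i^b\to g_i)$. Let $\Xi$ consist of $P$ and the formulas*
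$$\delta_i^0\wedge\delta_i^1\to g_{i-1}\quad(\mathsf Q_i=\forall),\qquad\delta_i^0\vee\delta_i^1\to g_{i-1}\quad(\mathsf Q_i=\exists).$$
*If $\mathsf Q_1b_1\dots\mathsf Q_nb_n\,(P,a_1^{b_1},\dots,a_n^{b_n}\vdash g_n)$, then $\Xi\vdash g_0$. Otherwise $g_0$ is refuted in a finite Kripke model of $\Xi$ with a greatest point, at which all atoms are true.*

*Proof.* Call a sequence $b_1\dots b_i$ *winning* if the quantified statement that remains after these choices is true, and *losing* otherwise. By downward induction on $i$, every winning sequence satisfies $\Xi,a_1^{b_1},\dots,a_i^{b_i}\vdash g_i$.

Suppose that the empty sequence is losing. For a losing $s=b_1\dots b_i$, let $w_s$ consist of $g_0,\dots,g_{i-1}$ and the closure of $\{a_1^{b_1},\dots,a_i^{b_i}\}$ under $P$. Then $g_i\notin w_s$. Take all the sets $w_s$ and the set of all atoms, ordered by inclusion.

We check the $j$-th formula at $w_s$. If $j\le i$, its consequent is true. If $j>i$, extend $s$ to a losing $s'$ of length $j-1$. Whenever $s'b$ is losing, $w_{s'b}$ contains $a_j^b$ and omits $g_j$, so $\delta_j^b$ fails at $w_s$. This happens for some $b$ if $\mathsf Q_j=\forall$, and for both values of $b$ if $\mathsf Q_j=\exists$. ∎

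**Definition 5.2.** $\mathbf G$ *implements* a formula $\gamma$ if there is a $\mathbf G$-program $\Delta$ such that:

1. $\Delta\vdash\gamma$;
2. whenever $\mathcal M$ is a finite Kripke model of $\gamma$ whose maximal points force all atoms of $\gamma$, some finite Kripke model of $\Delta$ has a p-morphism onto $\mathcal M$ that preserves the values of these atoms.

We need three formulas:
$$\gamma_1=a\to b\vee c,\qquad\gamma_2=(b\to c)\to b,\qquad\gamma_3=(a\vee(a\to c))\to r .$$

**Lemma 5.3.** *If $\mathbf G$ implements $\gamma_1$, then strong derivability in $\mathbf G$ is* coNP*-hard. If it implements $\gamma_3$, or both $\gamma_1$ and $\gamma_2$, then the problem is* PSPACE*-hard.*

*Proof.* Consider a set of Horn clauses and renamed copies of implemented formulas. Replace each copy by its program, using fresh auxiliary atoms. This preserves consequences. A finite countermodel with all atoms true at its maximal points can be lifted through the copies one at a time. At each step the other atoms are pulled back along the p-morphism, which preserves all formulas in them. So we may use implemented formulas freely, provided our countermodels are of this form.

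For a CNF formula $\varphi$, let $a_i^b$ express that its $i$-th variable has value $b$. Let $P_\varphi$ contain, for every clause of $\varphi$, the Horn clause that derives $r$ from the values falsifying that clause. Then $P_\varphi$, an atom $t$ and the formulas $t\to a_i^0\vee a_i^1$ entail $r$ iff $\varphi$ is unsatisfiable. A satisfying assignment gives a two-point countermodel of the required form.

For a quantified CNF formula, apply Lemma 5.1 with a set $P$ that derives $g_n$ exactly when the chosen values satisfy the matrix. Replace each $\delta_i^b$ by a fresh atom $h_i^b$, and add $\delta_i^b\to h_i^b$. The result amounts to Horn clauses and copies of $\gamma_3$. In the countermodel, interpret $h_i^b$ as $\delta_i^b$.

Finally, $\gamma_3$ can be replaced by the following formulas, where $b$ and $c'$ are fresh:
$$(b\to c')\to b,\qquad b\to a\vee c',\qquad c\to c',\qquad b\to r,\qquad a\to r .$$
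They entail $\gamma_3$, since $a\to c$ yields $b\to c'$. In a Kripke model of $\gamma_3$, they are satisfied by interpreting $c'$ as $a\to c$ and $b$ as $a\vee(a\to c)$. ∎

**Lemma 5.4.** *Let $\alpha$ be a rule formula of $\mathbf G$.*

1. *If $\alpha$ is not convex, then $\mathbf G$ implements $\gamma_1$.*
2. *If $\alpha$ is not shallow, then $\mathbf G$ implements $\gamma_2$.*
3. *If $\alpha$ is not linear, then $\mathbf G$ implements $\gamma_3$.*

*Proof.* Below, $q$ ranges over the atoms of $\alpha$, which are distinct from $a,b,c,r$. Given $\mathcal M$, we construct a Kripke model of pairs $(m,w)$, where $m\in\mathcal M$ and $w$ is a type. Pairs are ordered componentwise. The atoms $a,b,c,r$ are evaluated at $m$, and the atoms of $\alpha$ at $w$.

In each case the Horn clauses hold by the definition of the pairs. We check $\alpha$ by Lemma 3.2(3). We also check that for a pair $(m,w)$ and $m'\ge m$ there is a pair $(m',w')$ with $w'\supseteq w$. The same case distinction shows that every $m$ occurs in a pair.

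(1) Take a model whose closure $K$ is not a model, and let $W$ be the largest model contained in $K$. Choose $x\in K\setminus W$. Since $x$ is an intersection of members of $W$, the minimal members $u_1,\dots,u_k$ of $W{\uparrow}x$ number at least two. The program is
$$a\to\alpha,\qquad a\to\mathrm{Horn}(K{\uparrow}x),\qquad a\wedge u_1\to b,\qquad a\wedge u_j\to c\quad(j\ge2).$$
The types of the points forcing $a$ form a model inside $K{\uparrow}x$, so each of them contains some $u_j$. Hence the program entails $\gamma_1$.

Take the pairs $(m,\emptyset)$ with $m\nVdash a$. Take also the pairs $(m,w)$ with $m\Vdash a$ and $w\in W{\uparrow}x$ at which the last two groups of clauses are true. A pair of the second kind lies below $(m',w')$ for every $w'\in W{\uparrow}w$ and every maximal $m'\ge m$, so $a\to\alpha$ holds.

Given $m'\ge m$, keep $w$, unless $a$ is false at $m$ and true at $m'$. In that case use $u_1$ if $m'\Vdash b$, and $u_2$ otherwise.

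(2) Take a model $W$ with least member $x$, and a conjunct $H\to D$ of $\alpha$, such that $x$ falsifies $D$ while $H$ holds in all members of $\{x\}\cup\max W$. The program is
$$\alpha,\qquad x,\qquad q\to b\quad(q\notin x),\qquad c\to H .$$
A point not forcing $b$ has type $x$, so some later point has a type falsifying $H$. That type differs from $x$, so the later point forces $b$ and not $c$. Hence the program entails $\gamma_2$.

Take the pairs:

- $(m,x)$, where $m\nVdash b$;
- $(m,w)$, where $m\Vdash b$, $m\nVdash c$ and $w\in W$;
- $(m,w)$, where $m\Vdash b$ and $w\in\max W$.

If $m\nVdash b$, then by $\gamma_2$ some later point forces $b$ and not $c$. In particular $m\nVdash c$. So every pair $(m,w)$ sees all of $W{\uparrow}w$, and $\alpha$ holds.

Given $m'\ge m$, use $x$ if $m'\nVdash b$. Otherwise use a maximal member of $W$ containing $w$.

(3) Let $M\subseteq K$ violate linearity, and put $x=\min K$ and $x'=\min M$. Take a conjunct $H\to D$ such that $x$ falsifies $D$ while $H$ holds in all members of $\{x\}\cup M$. The program is
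$$\alpha,\quad\mathrm{Horn}(K),\quad q\to r\ \ (q\notin x),\quad q\to a\ \ (q\notin x'),\quad c\to H,\quad a\to r .$$
A point not forcing $r$ has type $x$ and does not force $a$. Some later point has a type falsifying $H$. This type is neither $x$ nor $x'$, so it is not contained in $x'$, because $x'$ covers $x$. The later point therefore forces $a$ and not $c$. Hence the program entails $\gamma_3$.

Take the pairs:

- $(m,x)$, where $m\nVdash a\vee(a\to c)$;
- $(m,w)$, where $m\Vdash a$, $m\nVdash c$ and $w\in K$;
- $(m,x')$, where $m\Vdash a\to c$;
- $(m,w)$, where $m\Vdash a$ and $w\in M$.

A pair $(m,w)$ of the first two kinds sees all of $K{\uparrow}w$, through pairs of the second kind. A pair of the last two kinds sees all of $M{\uparrow}w$, through a maximal point of $\mathcal M$. So $\alpha$ holds.

Let $m'\ge m$. If $m'\Vdash a$, use a member of $\max K\subseteq M$ containing $w$. Otherwise $(m,w)$ is of the first or third kind, and we use $x'$ if $m'\Vdash a\to c$. In the remaining case $w=x$, and we keep $x$. ∎

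**Lemma 5.5.** *Strong derivability in $\mathbf G$ is* coNP*-hard if some rule formula $\alpha$ is not smooth, or is not classically equivalent to a conjunction of Horn clauses.*

*Proof.* A program entails a fresh atom iff it is classically unsatisfiable. By Schaefer's theorem [18], satisfiability of Horn clauses together with instances of any fixed non-Horn Boolean relation is NP-hard. This settles the second case.

In the first case, let $x\notin S(M)$ be an intersection of members of $S(M)$. The minimal members $u_1,\dots,u_k$ of $S(M){\uparrow}x$ number at least two. Given a CNF formula $\varphi$ with $n$ variables, take the set $P_\varphi$ from Lemma 5.3. For each $i\le n$, add the following formulas, on a fresh copy of the atoms of $\alpha$:
$$\alpha,\quad x,\quad r\to\mathrm{Horn}(M),\quad q\to r\ \ (q\notin\min M),\quad u_1\to a_i^0,\quad u_j\to a_i^1\ \ (j\ge2).$$

Suppose that $r$ does not follow. In a countermodel take a maximal member omitting $r$. Its type $w$ in the $i$-th copy satisfies $x\subseteq w\subseteq\min M$, and all larger members have types in $M$. Thus $w\in S(M)$, and the member contains $a_i^0$ or $a_i^1$. Because of $P_\varphi$, the formula $\varphi$ is satisfiable.

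Conversely, let $b_1,\dots,b_n$ satisfy $\varphi$. Take the product $M^n$, with $r$ and all $a_i^b$ true. Below it put a root that omits $r$, forces exactly $a_i^{b_i}$ among $a_i^0,a_i^1$, and has type $u_{1+b_i}$ in the $i$-th copy. This is a countermodel. ∎

## 6. The Trichotomy

**Theorem 6.1** (Trichotomy). *Let $\mathbf G$ be a finite coherent canonical system. Strong derivability in $\mathbf G$ is:*

1. *in* P*, if every rule formula is contractual and is classically equivalent to a conjunction of Horn clauses;*
2. coNP*-complete, if (1) does not apply, but all rule formulas are circular or all are disjunctive;*
3. PSPACE*-complete in every other case.*

*It is decidable from the rules which case applies.*

*Proof.* The upper bounds follow from Proposition 2.5, Section 4, and the fact that intuitionistic logic is in PSPACE [20].

Suppose that (1) does not apply. By Theorem 3.5, some rule formula is not classically Horn, not convex, not linear or not smooth. In each case Lemmas 5.3–5.5 give coNP-hardness.

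In case (3), some rule formula is not disjunctive and some rule formula is not circular. By Theorem 3.5, the first is not shallow, and the second is not convex or not linear. So $\mathbf G$ implements $\gamma_2$, and also $\gamma_1$ or $\gamma_3$. Now apply Lemma 5.3.

Up to equivalence there are finitely many clauses over $p_0,\dots,p_n$. So we can compute the clauses of a given kind that follow from $\alpha_\diamond$, and test whether they entail it. ∎

**Examples 6.2.**

**Primal connectives.** The rule formulas of conjunction, absurdity and semi-implication are Horn. That of weak affirmation [1] is $(p_1\to p_0)\wedge(p_0\wedge\neg p_1\to\bot)$. Every system of these connectives is in P.

**Negation and Bowen's connectives.** The rule formulas of negation, "not both" and converse non-implication (see [1]) are equivalent to conjunctions of clauses $\beta\to q$ and $\beta\to\bot$. None is classically Horn, so each gives a coNP-complete problem.

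**Disjunction.** Its rule formula is disjunctive. It is not convex, so it is neither circular nor contractual (see the start of the proof of Proposition 4.2). The problem is coNP-complete.

**Implication.** The closed model $\{\emptyset,\{p_0\},\{p_1\},\{p_0,p_1,p_2\}\}$ ceases to be a model when $\{p_1\}$ is deleted. So the constructions of Propositions 4.1 and 4.2 both fail, and we are in case (3).

**Contractual implication.** Give a binary connective $\twoheadrightarrow$ the right premise $\Rightarrow p_2$ and the left premises $\langle\{p_2\Rightarrow p_1\},\{p_2\Rightarrow\}\rangle$. Its rule formula is
$$(p_2\to p_0)\wedge\big(p_0\wedge(p_2\to p_1)\to p_2\big).$$
It is contractual and classically Horn. It is also circular, since the second conjunct is equivalent to $(p_0\wedge p_1\to p_2)\wedge(p_0\wedge(p_1\leftrightarrow p_2)\to p_2)$. It is not disjunctive, since the middle member of the model $\{p_0\}\subset\{p_0,p_2\}\subset\{p_0,p_1,p_2\}$ cannot be deleted. Thus $\{\twoheadrightarrow\}$ is in P, $\{\twoheadrightarrow,\neg\}$ is coNP-complete, and $\{\twoheadrightarrow,\vee\}$ is PSPACE-complete.

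### Ordinary Derivability

Assumptions can be moved into the antecedent as soon as modus ponens is available. The next result therefore covers all extensions of primal logic by basic constructive connectives.

**Corollary 6.3.** *Suppose that $\mathbf G$ has a binary connective $\leadsto$ whose only left rule has the premises $\langle\{\Rightarrow p_1\},\{p_2\Rightarrow\}\rangle$. Then ordinary derivability in $\mathbf G$ is in* P*,* coNP*-complete or* PSPACE*-complete. It is polynomially equivalent to strong derivability in:*

1. *$\mathbf G$, if some rule formula is classically false when all its atoms are true;*
2. *otherwise, the system $\mathbf G'$ obtained by deleting all rules with a negative premise that is not soft.*

*Proof.* Consider the assumptions produced in the second half of Proposition 2.5. A definite assumption $\psi_1,\dots,\psi_m\Rightarrow\psi$ can be replaced by the antecedent formula $\psi_1\leadsto(\cdots(\psi_m\leadsto\psi))$. This formula yields the assumption by modus ponens. Conversely, in a countermodel we may evaluate the new subformulas as intuitionistic implications, which is legal by coherence. They differ from the formulas $\chi$, because no assumption has two of the atoms $q_i'$ as members.

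In case (1), some formula $\diamond(t,\dots,t)$ is false wherever $t$ is true. With a fresh $t$ in the antecedent, this formula can serve as the succedent of the negative assumptions.

In case (2), the two translations show that ordinary derivability is equivalent to the problem for $\mathbf G$-programs without negative Horn clauses. The set $V$ of all atoms can be added to any model of such a program, over $\mathbf G$ or over $\mathbf G'$. Since $V$ falsifies every negative premise, the deleted rules make no difference.

It remains to eliminate negative Horn clauses from $\mathbf G'$-programs. Give them a fresh succedent $f$, and add $f\to q$ for every atom $q$. Countermodels correspond by adding or removing the set of all atoms, which falsifies no definite premise. ∎

**Remark 6.4.** Without modus ponens, other complexities occur. Take the right rules of $\wedge$ and $\vee$, and a ternary $\diamond$ with two right rules, whose premises are $p_1\Rightarrow p_3$ and $p_2\Rightarrow p_3$ respectively. A cut-free proof decomposes each subformula occurrence at most once, so ordinary derivability is in NP. It is NP-hard: the sequent $\Rightarrow\diamond(a_1^0,a_1^1,\cdots\diamond(a_n^0,a_n^1,\varphi))$ is derivable iff the CNF formula $\varphi$, written with the atoms $a_i^b$ for its literals, is satisfiable.

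## 7. Compound Connectives

Let $\Phi$ be a finite set of intuitionistic formulas, regarded as connectives. A *$\Phi$-formula* is a term built from variables by these connectives. Let $\mathrm{Val}(\Phi)$ be the set of $\Phi$-formulas whose expansions are intuitionistic theorems. The input to this problem is the term, not its expansion.

**Theorem 7.1** (Universality). *Let $L\in\mathrm{PSPACE}$, and suppose that $L$ and its complement are nonempty. Then there is a finite $\Phi$ such that $\mathrm{Val}(\Phi)$ and $L$ are polynomially equivalent.*

The difficulty is to make every unintended $\Phi$-formula easy. As in non-dichotomy results for other settings [6, 9], the intended instances will be padded with the layout of a computation. We first work with lists of records, and then compile lists into formulas.

**Definition 7.2.** Fix a number $d$ and a finite set of *labels*, including $\mathsf{first}$ and $\mathsf{last}$. The other labels are called *middle*. There are infinitely many *proper names* $x$, each with its own atoms $x^1,\dots,x^d$. There is also an improper name $*$, with $*^h=\top$ for all $h$.

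1. A *string* is a nonempty sequence of records $(\lambda_i;x_i,y_i,u_i)$, $1\le i\le n$, each consisting of a label and three names. The label $\mathsf{first}$ may occur only at position 1.
2. A *list* is a string with $\lambda_1=\mathsf{first}$, $\lambda_n=\mathsf{last}$, and middle labels in between.
3. A *test* assigns to each label $\lambda$ a formula $\theta_\lambda(x,y,u,z)$. It may contain the atoms of three names $x,y,u$, an atom $z$ (except in $\theta_{\mathsf{first}}$), and auxiliary atoms.
4. Put $Z_0=\top$ and $Z_i=\theta_{\lambda_i}(x_i,y_i,u_i,Z_{i-1})$. The string *passes* the test if $\vdash Z_n$.

A property of lists is *testable* if it holds exactly of the lists that pass some test.

**Lemma 7.3.**

1. *Testable properties are closed under conjunction and disjunction.*
2. *For all formulas $C_\lambda(x,y,u)$ and $C'_\lambda(x,y,u)$, possibly with auxiliary atoms, the following property is testable:*
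$$\bigwedge_iC_{\lambda_i}(x_i,y_i,u_i)\vdash\bigwedge_iC'_{\lambda_i}(x_i,y_i,u_i).$$

*Proof.* Let $e$ be a fresh auxiliary atom.

(1) Given tests $\theta$ and $\theta'$, use $(e\to\theta_\lambda)\wedge(\neg e\to\theta'_\lambda)$. On every string, the result is equivalent to $(e\to Z_n)\wedge(\neg e\to Z_n')$. This is a theorem iff both $Z_n$ and $Z'_n$ are. For disjunction, replace $\wedge$ by $\vee$ at the label $\mathsf{last}$, and use the disjunction property.

(2) Put $Y_\lambda=z\wedge(e\to C_\lambda)\wedge(e\vee(e\to C'_\lambda))$, omitting $z$ for $\mathsf{first}$. Use $(e\to Y_\lambda)\to Y_\lambda$ for $\mathsf{last}$, and $Y_\lambda$ for the other labels. Write $C\vdash C'$ for the displayed entailment. A list passes iff $e\to C\vdash e\vee(e\to C')$, and this holds if $C\vdash C'$. Otherwise take a countermodel, make $e$ true in it, and add a new root at which all atoms are false. ∎

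**Lemma 7.4.** *Every testable property that holds of some but not all lists is polynomially equivalent to $\mathrm{Val}(\Phi)$ for some finite $\Phi$.*

*Proof.* Consider the test that assigns $\bot$ to $\mathsf{first}$, $z\wedge(e\vee\neg e)$ to the middle labels, and $\neg z\vee e\vee\neg e$ to $\mathsf{last}$. Up to equivalence, its result is $\top$ on lists, and is $\bot$ or $e\vee\neg e$ on all other strings. Conjoin it with the given test as in Lemma 7.3(1). We obtain a test $\theta$, passed by the same lists, with the following property:

(∗) If a string is not a list, then $Z_n$ is refuted in a finite Kripke model in which the atoms of all names are true everywhere.

*The connectives.* Take *parameters* $p_1,\dots,p_k$, with $k\ge3$ large enough for the choices below. Identify the proper names with the remaining variables. A *pattern* is a subset $B$ of $\{1,\dots,k\}$. It also stands for the formula $\bigwedge_{j\in B}p_j\wedge\bigwedge_{j\notin B}\neg p_j$. The *required* patterns are
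$$\{1\},\ \{1,2\},\ \{2,3\},\ \dots,\ \{k-1,k\}.$$
Every index belongs to one of them and is missing from another. Any two indices are separated by one of them. Only the identity permutation maps the set of required patterns to itself.

Choose distinct patterns with at least three elements: $B_1,\dots,B_d$, and a pattern $B_e$ for each auxiliary atom $e$. Put $J=\bigvee\{\neg B\mid B\text{ required}\}$. Reading $\neg\xi$ as $\xi\to\bot$, define $\xi^J$ by the replacements
$$\begin{array}{ll}
\bot\mapsto J,&e\mapsto J\vee\neg B_e,\\[2pt]
z\mapsto J\vee(\neg\neg z\to z),\qquad&x^h\mapsto J\vee\neg(B_h\wedge x)\vee\neg(B_h\wedge\neg x).
\end{array}$$
Then $J\vdash\xi^J$, and so $\vdash\xi$ implies $\vdash\xi^J$. Let $\Phi$ consist of the connectives $\theta_\lambda^J(\bar p,x,y,u,z)$, with no argument $z$ for $\mathsf{first}$. Since $J$ is a classical tautology, so is every compound $\Phi$-formula.

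*Countermodels.* Let $\mathcal M$ be a finite Kripke model for the auxiliary atoms and the atoms of finitely many names. To form $\mathcal M^+$, make all variables false at the points of $\mathcal M$, and add the following maximal points:

- for each required pattern and each $B_h$, a point with that pattern, above all of $\mathcal M$;
- for each $e$, a point with pattern $B_e$, above the points that do not force $e$;
- for each $x^h$ that fails somewhere, a point with pattern $B_h$ at which $x$ is true, above the points that do not force $x^h$.

All variables not mentioned are false at these points. The formula $J$ holds exactly at the new points, so these force every $\xi^J$. By induction, for $m\in\mathcal M$ and $\xi$ not containing $z$, the point $m$ forces $\xi^J$ in $\mathcal M^+$ iff it forces $\xi$ in $\mathcal M$. In particular, $\vdash\xi$ iff $\vdash\xi^J$.

*The reductions.* A variable is not valid. Let $\psi$ be a compound $\Phi$-formula, and let $\bar q$ be the parameter arguments of its main connective. If these are not distinct variables, then some required pattern is classically inconsistent on $\bar q$. By Glivenko's theorem $\vdash J(\bar q)$, and $\psi$ is valid.

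Otherwise, rename variables so that $\bar q=\bar p$. Descend from $\psi$ through the arguments $z$, as long as the subterms are compound and have the parameter arguments $\bar p$. Read from the innermost outwards, these subterms form a string. An argument in position $x$, $y$ or $u$ that is not a proper name is recorded as $*$. Such an argument is a parameter or a tautology, so the translations of its atoms are indeed theorems.

Each subterm $\chi$ on the descent satisfies $\vdash\neg\neg\chi$ and $J\vdash\chi$. Hence $J\vee(\neg\neg\chi\to\chi)$ is equivalent to $\chi$. So if the string starts with $\mathsf{first}$, then $\psi$ is equivalent to $Z_n^J$. In that case $\psi$ is valid iff the string is a list that passes $\theta$.

If the string does not start with $\mathsf{first}$, let $\chi$ be the subterm at which the descent stopped, and take $\mathcal M$ from (∗). In $\mathcal M^+$ all proper names are false everywhere. We claim that $\neg\neg\chi\to\chi$ holds throughout $\mathcal M^+$.

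- If $\chi$ is a variable, it is false at a point with a required pattern. So $\neg\neg\chi$ fails throughout $\mathcal M$, and the claim follows.
- If $\chi$ is compound, its parameter arguments are some $\bar q\ne\bar p$. It suffices to find a required pattern that $\bar q$ realizes at no maximal point, for then $J(\bar q)$ and $\chi$ hold everywhere. This is immediate unless $\bar q$ is a permutation of $\bar p$. In that case it follows from the rigidity of the required patterns, which are the only patterns of size at most two at the maximal points.

Thus $\chi$ acts like $Z_0=\top$. So $\psi$ agrees with $Z_n^J$ in $\mathcal M^+$, and $\psi$ is not valid.

This reduces $\mathrm{Val}(\Phi)$ to the given property. For the converse, write a list as a nested term with parameters $\bar p$, using $p_1$ for $*$. ∎

*Proof of Theorem 7.1.* We may assume that $L\subseteq\{0,1\}^*$. Since PSPACE equals alternating polynomial time [7], there are a polynomial $s$ and a polynomial-time predicate $R$ such that
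$$w\in L\iff\forall b_1\exists b_2\cdots\exists b_{2s(|w|)}\,R(w,\bar b).$$
A *template* is a word over $\{0,1,\forall,\exists\}$. A *play* of it replaces each quantifier $\mathsf Q$ by a letter $\mathsf Q_0$ or $\mathsf Q_1$. Put $t_w=w(\forall\exists)^{s(|w|)}$.

Take a deterministic one-tape polynomial-time machine that accepts exactly those plays of templates $t_w$ whose bits satisfy $R(w,\cdot)$. By the standard clocked sweeping simulation, we may take it to be *oblivious* (cf. [17]): its head movements and halting time depend only on the length of the input.

Run the machine on a tape of $\ell-1$ cells. Initially the tape holds a symbol $\mathsf{start}$ (the end marker, carrying the head and the initial state), then a play, and then blanks. The head disappears if it leaves the tape. Write the successive configurations as $\#C_0\#C_1\#\cdots=c_1c_2\cdots$, over a finite alphabet $A$. As usual [8], there is a function $f:A^3\to A$, independent of $\ell$, such that
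$$c_i=f(c_{i-\ell-1},c_{i-\ell},c_{i-\ell+1})\qquad(i\ge\ell+2).$$

Call a list *degenerate* if $x_1,\dots,x_n$ are not distinct proper names. Call a non-degenerate list *well formed* if its labels have the form
$$\mathsf{first}\ \ \mathsf{start}\ \ \{0,1,\forall,\exists\}^*\ \ \mathsf{blank}^*\ \ \#\ \ \mathsf{gate}^*\ \ \mathsf{last},$$
and $y_i=x_{i-1}$ and $u_i=x_{i-\ell+1}$ for all $i$. Here $\ell+1$ is the position of $\#$, and indices are taken modulo $n$.

A well-formed list specifies a template, a tape length and a cut-off $n$. Let the two players choose the bits of a play from left to right. Call the list *winning* if $\exists$ can ensure that an accepting symbol occurs among $c_1,\dots,c_n$. Let $\mathcal P$ be the property "degenerate, or well formed and winning".

*The property $\mathcal P$ is polynomially equivalent to $L$.* Given $w$, construct a well-formed list with template $t_w$, taking $\ell$ and $n$ large enough to hold the whole computation. It is winning iff $w\in L$.

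Conversely, degeneracy and well-formedness are decidable in polynomial time. A well-formed list whose template is not of the form $t_w$ is not winning. If its template is $t_w$, simulate the machine on one play, and check whether a halting symbol occurs among $c_1,\dots,c_n$. By obliviousness, the answer is the same for all plays. If it is negative, the list is not winning. If it is positive, the list is winning iff $w\in L$.

By Lemma 7.4, it remains to show that $\mathcal P$ is testable. In (a)–(c), a name stands for its first atom. Each of the tests (b)–(f) needs to be correct only on non-degenerate lists that pass the earlier ones among (b)–(f).

(a) Put $Z_1=x_1\vee\neg x_1$ and $Z_i=x_i\vee(x_i\to Z_{i-1})$. Then $x_i\vdash Z_i\vdash Z_{i+1}$, so every degenerate list passes. A non-degenerate list is refuted on a chain of $n+1$ points, along which $x_n,\dots,x_1$ become true in that order. So this tests degeneracy.

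(b) Put $Z_1=x_1$, $Z_i=x_i\wedge(y_i\to Z_{i-1})$ for $1<i<n$, and $Z_n=y_n\to Z_{n-1}$. Then $Z_n$ is equivalent to $\bigwedge_{i<n}(y_{i+1}\wedge\dots\wedge y_n\to x_i)$. By downward induction on $i$, it is a theorem iff $y_{i+1}=x_i$ for all $i<n$.

The remaining tests are instances of Lemma 7.3(2).

(c) The entailment $\bigwedge y_i\vdash\bigwedge x_i$ now says that $y_1=x_n$. The entailment $\bigwedge u_i\vdash\bigwedge x_i$ says that $u_i=x_{\pi(i)}$ for some permutation $\pi$.

(d) Take the hypotheses $x_i^2\leftrightarrow y_i^1$ and $x_i^3\leftrightarrow u_i^1$, and the conclusions $u_i^2\leftrightarrow y_i^3$. The hypotheses are explicit definitions, which turn the conclusions into $x^1_{\pi(i)-1}\leftrightarrow x^1_{\pi(i-1)}$. So this test says that $\pi$ is a rotation.

(e) Taking $d$ large enough, give each name an atom $x^\lambda$ for each label $\lambda$. Take the hypotheses $x_i^{\lambda_i}$. For $i>1$, require the disjunction of the atoms $y_i^\lambda$ over the labels $\lambda$ that may immediately precede $\lambda_i$. When $\lambda_i=\#$, require also $u_i^{\mathsf{start}}$. The permitted label sequences are determined by their adjacent pairs, and the last condition fixes the rotation. Thus (b)–(e) together test well-formedness.

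(f) Give the name $x_i$ atoms $a_i^0,a_i^1,g_i$, and an atom $[\sigma]_i$ for each word $\sigma$ over $A$ of length 1, 2 or 3. Let $e$ be an auxiliary atom. Let $P$ consist of:

- $[c]_i$, if $\lambda_i$ prescribes the initial symbol $c$ (the label $\mathsf{first}$ prescribes $\#$);
- $a_i^b\to[\mathsf Q_b]_i$, if $\lambda_i$ is a quantifier $\mathsf Q$;
- $[\sigma]_{i-1}\wedge[c]_i\to[\sigma c]_i$, for $i>1$, $c\in A$ and $|\sigma|\le2$;
- $[\sigma]_{i-\ell+1}\to[f(\sigma)]_i$, for $|\sigma|=3$, if $\lambda_i$ is $\mathsf{gate}$ or $\mathsf{last}$;
- $[c]_i\to e$ for each accepting symbol $c$, and $e\to g_n$.

Once the bits are chosen, $P$ derives $[c]_i$ exactly for $c=c_i$. So it derives $g_n$ iff an accepting symbol occurs among $c_1,\dots,c_n$. Form $\Xi$ as in Lemma 5.1, with one quantifier for each position $2,\dots,n$. The quantifier is universal at the label $\forall$, and existential elsewhere. Then $\Xi\vdash g_1$ iff the list is winning. The formulas belonging to position $i$ depend only on $\lambda_i$, and mention only $e$ and atoms of $x_i,y_i,u_i$. Hence Lemma 7.3(2) applies.

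The property $\mathcal P$ is the disjunction of (a) with the conjunction of (b)–(f). It is testable by Lemma 7.3(1). ∎

**Corollary 7.5.** *For every level of the polynomial hierarchy, some $\mathrm{Val}(\Phi)$ is complete for that level. If $\mathrm P\ne\mathrm{NP}$, some $\mathrm{Val}(\Phi)$ is in* coNP *but is neither in* P *nor* coNP*-complete. If $\mathrm P\ne\mathrm{PSPACE}$, it is undecidable whether $\mathrm{Val}(\Phi)\in\mathrm P$.*

*Proof.* The first claim is immediate, and the second follows from Ladner's theorem [11]. For the third, note that $\Phi$ is obtained effectively from a machine for $L$ with an explicit polynomial space bound. Given a Turing machine, let $L$ consist of one fixed true quantified Boolean formula, together with all true ones whose length exceeds the running time of that machine on the empty input. Then $L$ is PSPACE-complete if the machine halts, and is finite otherwise. ∎

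## 8. Conclusions and Further Work

For basic connectives, the question of the introduction has the following answer.

> *Reasoning from assumptions with basic constructive connectives is in* P*,* coNP*-complete or* PSPACE*-complete, and the normal forms of their rules determine which.*

The criterion is checked for each connective separately, so it also tells exactly when a combination of connectives is harder than each of its parts. For validity with compound connectives, no finite classification exists unless $\mathrm P=\mathrm{PSPACE}$.

The two main theorems concern different decision problems, and two questions lying between them remain open. The first is to classify ordinary derivability in canonical systems without modus ponens, where Remark 6.4 shows that NP-complete cases appear. The second is to classify derivability from assumptions for compound connectives.
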